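\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Strong instability of standing waves for
the nonlinear Klein-Gordon-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Klein-Gordon-Maxwell system in three space dimensions
with the focusing nonlinearity $|u|^{p-1}u$.
For every value of the coupling constant, its electrostatic ground states
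are shown to be unstable by finite time blowup in the whole range of
powers and frequencies where the uncoupled ground states are unstable.
No symmetry is assumed.
This range cannot be enlarged uniformly in the coupling constant.
For $p\ge 2$ and strong coupling, however,
the ground states are unstable by blowup at all frequencies below the mass.
\end{abstract}

\section{Introduction}

A self-interacting charged scalar field and its electromagnetic field
are governed by the nonlinear Klein-Gordon-Maxwell system
\begin{equation} \label{kgm}
\begin{cases}
D_t^2 u-\bD^2 u+u=|u|^{p-1}u, \\
\dv \bE=q \im (\overline u D_t u), \\
\p_t \bE-\curl \bB=q \im (\overline u \, \bD u),
\end{cases}
\qquad (t,x)\in \R\times \R^3.
\end{equation}
Here $1<p<5$, the number $q>0$ is the coupling constant,
$u$ is complex-valued, and
\[
D_t=\p_t-iq\Phi, \quad \bD=\nabla+iqA, \quad
\bE=-\nabla \Phi-\p_t A, \quad \bB=\curl A
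\]
with real potentials $\Phi$ and $A$.

We work in the Coulomb gauge $\dv A=0$.
The state of the system is $U=(u,v,A,A')$, where $v=D_tu$ and $A'=\p_tA$.
It determines $\Phi=q(-\Delta)^{-1}\im(\overline u v)$, and hence $\bE$ and $\bB$.
For $k=1,2$, let $X^k$ be the space of all
$U\in H^k\times H^{k-1}\times H^k\times H^{k-1}$ with $\dv A=\dv A'=0$.
The energy and the charge are the continuous functionals on $X^1$ given by
\[
E=K+M+V+F-G, \qquad Q=\im \int \overline u v\,dx,
\]
where
\begin{gather*}
K=\frac12\|v\|_{L^2}^2, \quad M=\frac12\|u\|_{L^2}^2, \quad
V=\frac12\|\bD u\|_{L^2}^2, \\
F=\frac12\|\bE\|_{L^2}^2+\frac12\|\bB\|_{L^2}^2, \quad
G=\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}.
\end{gather*}
Integrals are over $\R^3$ unless a domain is shown.
The local theory we need follows from the estimates of
Klainerman and Machedon \cite{KM}; a proof is supplied in Section \ref{sect:cauchy}.

\begin{proposition} \label{lwp}
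Each $U_0\in X^2$ generates a unique maximal solution
$U\in C([0,T_{\max}),X^2)$ of \eqref{kgm}, along which $E$ and $Q$ are constant.
If $T_{\max}=T_{\max}(U_0)$ is finite, then
$\limsup_{t\to T_{\max}}\|u(t)\|_{L^{p+1}}=\infty$.
\end{proposition}

Our subject is the electrostatic standing waves
\[
u=e^{i\omega t}\phi(x), \quad \Phi=\frac{\omega}{q}\psi(x), \quad A=0,
\]
where $0<|\omega|<1$ and the real functions $\phi\in H^1$, $\psi\in \dot H^1$ solve
\begin{equation} \label{SP}
\begin{cases}
-\Delta \phi+\{1-\omega^2(1-\psi)^2\}\phi=|\phi|^{p-1}\phi, \\
-\Delta \psi=q^2(1-\psi)\phi^2.
\end{cases}
\end{equation}
The second equation determines $\psi$ from $\phi$.
The initial state of such a wave is
\[
U_\phi=(\phi,\, i\omega(1-\psi)\phi,\, 0,\, 0).
\]

These waves were found by Benci and Fortunato \cite{BF} for $3<p<5$.
Smaller powers were treated by D'Aprile and Mugnai \cite{DM1} and by
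Azzollini, Pisani and Pomponio \cite{APP}, who obtained solutions for all $q>0$ and
\begin{equation} \label{range}
0<|\omega|<\omega_*, \qquad
\omega_*^2=
\begin{cases}
(p-1)(3-p) & \text{if } 1<p<2, \\
1 & \text{if } 2\le p<5.
\end{cases}
\end{equation}
A \emph{ground state} is a nontrivial solution of least action,
either among all solutions of \eqref{SP}, as in Azzollini and Pomponio \cite{AP},
or among the radial ones.
Our results hold with both meanings, and ground states of both kinds exist
under \eqref{range} (see Section \ref{sect:GS}).

\begin{definition}
A solution $\phi$ of \eqref{SP} is called \textit{strongly unstable}
if every neighborhood of $U_\phi$ in $X^2$ contains a state $U_0$
with $T_{\max}(U_0)<\infty$.
\end{definition}

For $q=0$ the stability of ground states is completely understood. Put
\[
\omega_c^2=
\begin{cases}
\dfrac{p-1}{2(3-p)} & \text{if } 1<p<7/3, \\[2mm]
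1 & \text{if } 7/3\le p<5,
\end{cases}
\]
and observe that $\omega_c<\omega_*$ when $p<7/3$.
Shatah \cite{Sh} proved orbital stability for $\omega_c<|\omega|<1$.
At all other frequencies the ground states are strongly unstable.
This is due to Ohta and Todorova \cite{OT}, after the works of
Berestycki and Cazenave \cite{BC} on $\omega=0$ and of
Shatah and Strauss \cite{SS} on orbital instability.

For $q>0$, the dynamical results concern stable waves and weak coupling.
Long \cite{Long} showed that stable solitons of the uncoupled equation
remain stable for small $q$.
Their motion in external fields is studied in \cite{LS, MYY}.
Benci and Fortunato \cite{BF2} obtained stable solitons for small $q$
and a nonnegative potential energy, a case which excludes \eqref{kgm}.
To our knowledge, the instability of the waves of \cite{BF}
has remained open, even in the orbital sense.

We prove that the theorem of Ohta and Todorova holds at every coupling.

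\begin{theorem} \label{thm1}
Let $1<p<5$, $q>0$ and $0<|\omega|<1$.
If $p<7/3$, assume also that $|\omega|\le \omega_c$.
Then every ground state of \eqref{SP} is strongly unstable.
\end{theorem}

The remaining frequencies behave differently for strong and for weak coupling.

\begin{theorem} \label{thm2}
Let $2\le p<7/3$ and $q\ge 17$.
Then, for all $0<|\omega|<1$, every ground state of \eqref{SP} is strongly unstable.
\end{theorem}

\begin{theorem} \label{thm3}
Let $1<p<7/3$ and $\omega_c<|\omega|<\omega_*$.
If $q>0$ is small enough, then for every ground state $\phi$,
all $U_0\in X^2$ sufficiently close to $U_\phi$ in $X^1$ generate global solutions.
In particular, no ground state is strongly unstable.
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} come from a single criterion.
Under \eqref{range}, a ground state is strongly unstable whenever
\begin{equation} \label{SC}
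\omega^2\int (1-\psi)\Bigl(1+\frac{\psi}{2}\Bigr)\phi^2\,dx
\le \omega_c^2\int \phi^2\,dx.
\end{equation}
We do not claim that \eqref{SC} is necessary at a given $q$,
and the number $17$ is not optimized.
\end{remark}

\begin{remark}
Theorem \ref{thm3} is in the spirit of \cite{Long, Sh}.
We include it to show that the constant $\omega_c$ in Theorem \ref{thm1} is optimal.
Theorem \ref{thm2} has no counterpart for $q=0$:
strong coupling removes the entire interval of stable frequencies.
\end{remark}

The key idea comes from Ohta's work \cite{O25} on a quadratic Klein-Gordon system,
which in turn builds on \cite{O18}.
There the virial functional is identified with the derivative of the energy along a
scaling that preserves the charge.
It is then bounded by the energy deficit, by following the scaling back to a point
where the variational characterization of ground states applies.
Proposition \ref{key} carries this out for \eqref{kgm}.

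Two difficulties arise.
First, the action of \eqref{SP} is nonlocal and is not a sum of homogeneous terms,
so the comparisons of individual terms with those of the ground state,
used in \cite{O25, OT}, are not available.
We replace them by a functional that is monotone along the scaling by the maximum
principle, and by a second order differential inequality.
Second, we do not know that least action solutions are radial, while the localized
virial estimates of \cite{O25, OT} need radial symmetry.
We use the second moment of the energy density instead.
This quantity appears in the blowup proof of Glassey and Schaeffer \cite{GS} for
the relativistic Vlasov-Poisson system.
Our energy density changes sign, but it becomes nonnegative
after adding $\frac14(\p_t^2-\Delta)|u|^2$.

Section \ref{sect:virial} contains the virial argument, and
Section \ref{sect:GS} the variational facts.
In Section \ref{sect:main} we deduce Theorem \ref{thm1} from Proposition \ref{key},
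whose proof occupies Section \ref{sect:key}.
Section \ref{sect:coupling} treats strong and weak coupling,
and Section \ref{sect:cauchy} the Cauchy problem.

\section{Virial identity} \label{sect:virial}

Fix the exponents
\[
a=\max\Bigl\{\frac32,\frac{2}{p-1}\Bigr\}, \quad
\alpha=2a-3, \quad \beta=\alpha+2, \quad \gamma=a(p+1)-3.
\]
They satisfy $\alpha\ge 0$, $\gamma\ge\beta$ and $(\alpha+1)\omega_c^2=1$.
Moreover, $\gamma=\beta$ if $p\le 7/3$.
For $\lambda>0$, set $u^\lambda(x)=\lambda^a u(\lambda x)$ and
\[
U^\lambda(x)=(\lambda^a u,\, \lambda^{3-a}v,\, \lambda A,\, \lambda^2A')(\lambda x).
\]
The fields of $U^\lambda$ are $\lambda^2\bE(\lambda x)$ and $\lambda^2\bB(\lambda x)$.
Therefore $Q(U^\lambda)=Q(U)$ and
\begin{equation} \label{Elambda}
E(U^\lambda)=\lambda^{-\alpha}K+\lambda^{\alpha}M+\lambda^\beta V
+\lambda F-\lambda^\gamma G.
\end{equation}
The virial functional is
\[
H(U)=\p_\lambda E(U^\lambda)|_{\lambda=1}
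=-\alpha K+\alpha M+\beta V+F-\gamma G.
\]

The energy density, momentum density and stress tensor of \eqref{kgm} are
\begin{align*}
\mathcal E&=\frac12\bigl(|v|^2+|\bD u|^2+|u|^2+|\bE|^2+|\bB|^2\bigr)
-\frac{|u|^{p+1}}{p+1}, \\
\mathbf m&=-\re(\overline v\,\bD u)+\bE\times\bB, \\
\Theta_{jk}&=\re(\overline{\bD_ju}\,\bD_ku)-\bE_j\bE_k-\bB_j\bB_k \\
&\quad+\delta_{jk}\Bigl\{\frac12\bigl(|v|^2-|\bD u|^2-|u|^2+|\bE|^2+|\bB|^2\bigr)
+\frac{|u|^{p+1}}{p+1}\Bigr\}.
\end{align*}
With $\Box=\p_t^2-\Delta$, solutions obey the usual local identities
\begin{gather}
\p_t\mathcal E+\dv \mathbf m=0, \qquad
\p_t\mathbf m_j+\sum_k\p_k\Theta_{jk}=0, \label{local1} \\
\frac12\Box|u|^2=|v|^2-|\bD u|^2-|u|^2+|u|^{p+1}. \label{local2}
\end{gather}
For the solutions of Proposition \ref{lwp} these hold in $L^1(\R^3)$, because
$u$, $v$, $\bD u$, $\bE$ and $\bB$ are continuous in $H^1$ and $C^1$ in $L^2$.

\begin{proposition} \label{virial}
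Let $U_0=(u_0,v_0,0,0)\in X^2$, with $u_0$ and $v_0$ compactly supported.
If there is $\delta>0$ such that $H(U(t))\le-\delta$ on $[0,T_{\max})$,
then $T_{\max}<\infty$.
\end{proposition}

\begin{proof}
Assume that $T_{\max}=\infty$, and let $u_0$, $v_0$ vanish for $|x|>r_0$.

\smallskip\noindent
(Step 1) The function $M(t)$ is bounded.
This is the concavity argument of \cite{Caz, Lev}.
Integration of \eqref{local2} gives
\begin{align}
M''&=2K-2V-2M+(p+1)G \label{M2} \\
&=(p+3)K+(p-1)(V+M)+(p+1)(F-E). \nonumber
\end{align}
If $M$ were unbounded, there would be $t_1$ with $M'(t_1)>0$ and
$(p-1)M(t_1)>(p+1)|E|$.
By \eqref{M2}, both inequalities persist for $t\ge t_1$.
Since $(M')^2\le 4KM$, we get $MM''\ge \frac{p+3}{4}(M')^2$ there.
Then $M^{-(p-1)/4}$ is positive, concave and strictly decreasing on $[t_1,\infty)$,
which is impossible.

\smallskip\noindent
(Step 2) Let $\bE_0=\bE(0)$. We claim that
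\begin{equation} \label{cone}
u=v=0, \quad \bE=\bE_0, \quad \bB=0 \qquad \text{for } |x|>r_0+t.
\end{equation}
The field $\bE_0=-\nabla\Phi(0)$ is curl free,
and it is bounded since $\overline{u_0}v_0\in L^1\cap L^6$. Put
\begin{align*}
\widetilde{\mathcal E}&=\frac12\bigl(|v|^2+|\bD u|^2+|u|^2+|\bE-\bE_0|^2+|\bB|^2\bigr),\\
\widetilde{\mathbf m}&=-\re(\overline v\,\bD u)+(\bE-\bE_0)\times\bB.
\end{align*}
Then $|\widetilde{\mathbf m}|\le\widetilde{\mathcal E}$,
and on bounded time intervals
\[
\p_t\widetilde{\mathcal E}+\dv\widetilde{\mathbf m}
=|u|^{p-1}\re(\overline uv)-q\bE_0\cdot\im(\overline u\,\bD u)
\le C\widetilde{\mathcal E}.
\]
Gronwall's inequality for $\int_{|x|>r_0+t}\widetilde{\mathcal E}\,dx$,
which vanishes at $t=0$, yields \eqref{cone}.

\smallskip\noindent
(Step 3) By \eqref{cone}, we may define
\[
Y(t)=\frac12\int|x|^2\{\mathcal E(t,x)-\mathcal E(0,x)\}\,dx, \quad
W(t)=\int|x|^2|u(t,x)|^2\,dx.
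\]
The subtraction in $Y$ removes the Coulomb tail.
From \eqref{local1} we obtain $Y'=\int x\cdot\mathbf m\,dx$ and the virial identity
\[
Y''=\int\sum_j\Theta_{jj}\,dx=3K-3M-V+F+3G=H(U(t))+aM''.
\]
For the first equality, test \eqref{local1} with $x\chi(x/r)$,
where $\chi$ is a cutoff function, and let $r\to\infty$, using $\Theta_{jk}\in L^1$.
The last equality follows from \eqref{M2}.
By Step 1,
\begin{equation} \label{Yneg}
2Y(t)\le-\delta t^2+C(1+t).
\end{equation}
On the other hand, \eqref{local2} shows that
\[
\mathcal E+\frac14\Box|u|^2
=|v|^2+\frac{p-1}{2(p+1)}|u|^{p+1}+\frac12\bigl(|\bE|^2+|\bB|^2\bigr)\ge0.
\]
Multiplying by $|x|^2$ and integrating over $|x|\le r_0+t$, we find
\[
2Y(t)+\int_{|x|\le r_0+t}|x|^2\mathcal E(0,x)\,dx+\frac14W''(t)-3M(t)\ge0.
\]
The integral is $o(t^2)$ as $t\to\infty$, because $\mathcal E(0)\in L^1$.
With \eqref{Yneg}, this gives $W''(t)\ge\delta t^2$ for large $t$,
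so $W$ grows at least like $t^4$.
But $W(t)\le2(r_0+t)^2M(t)=O(t^2)$ by Steps 1 and 2, a contradiction.
\end{proof}

\section{Characterizations of ground states} \label{sect:GS}

In Sections \ref{sect:GS}--\ref{sect:coupling} we assume \eqref{range}.
Let $\mathcal H$ be either $H^1(\R^3,\R)$ or its subspace of radial functions.
For $w\in\mathcal H$, the quantities $M(w)$, $V(w)$, $G(w)$ are computed with $u=w$ and $A=0$.

We recall some facts from \cite{BF, DM2}.
For each $w\in\mathcal H$, the equation $-\Delta\psi=q^2(1-\psi)w^2$
has a unique solution $\psi_w\in\dot H^1$, and $0\le\psi_w\le1$. Put
\begin{align*}
K_\omega(w)&=\frac{\omega^2}{2}\int(1-\psi_w)^2w^2\,dx, \\
F_\omega(w)&=\frac{\omega^2}{2q^2}\|\nabla\psi_w\|_{L^2}^2
=\frac{\omega^2}{2}\int\psi_w(1-\psi_w)w^2\,dx,
\end{align*}
and $N_\omega=K_\omega+F_\omega\le\omega^2M$.
The reduced action
\[
J_\omega=V+M-G-N_\omega
\]
is $C^1$ on $\mathcal H$, its critical points are the solutions
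$\phi\in\mathcal H$ of \eqref{SP} with $\psi=\psi_\phi$, and
\begin{equation} \label{nehari}
\langle J_\omega'(w),w\rangle=2V+2M-2K_\omega-(p+1)G.
\end{equation}
A ground state is a minimizer of $J_\omega$ among its nonzero critical points
in $\mathcal H$.

By elliptic regularity and $1-\omega^2(1-\psi)^2\ge1-\omega^2$,
a nonzero critical point $\phi$ lies in $H^2\cap C^1$, and
$\phi$, $\nabla\phi$ decay exponentially.
The Newtonian potential $\psi$ has a bounded gradient, and
$1/\psi\le C(1+|x|)$.
In particular $U_\phi\in X^2$.

Uniqueness of $\psi_w$ gives
\begin{equation} \label{psiscale}
\psi_{w^\lambda}(x)=\psi_{\mu w}(\lambda x), \quad
N_\omega(w^\lambda)=\lambda^{-1}N_\omega(\mu w), \qquad \mu=\lambda^{(\alpha+1)/2}.
\end{equation}
Hence $(\lambda,w)\mapsto J_\omega(w^\lambda)$ is $C^1$.
As $\langle N_\omega'(w),w\rangle=2K_\omega(w)$, we have
\[
P_\omega(w):=\p_\lambda J_\omega(w^\lambda)|_{\lambda=1}
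=-\alpha K_\omega+\alpha M+\beta V+F_\omega-\gamma G.
\]
Critical points satisfy $P_\omega(\phi)=0$,
by \eqref{nehari} and the Pohozaev identity \cite{DM2}.
We will repeatedly use
\begin{align}
\beta J_\omega-P_\omega
&=2M-2K_\omega-(\alpha+3)F_\omega+(\gamma-\beta)G \label{JP} \\
&=\int\Bigl\{1-\omega^2(1-\psi_w)\Bigl(1+\frac{\alpha+1}{2}\psi_w\Bigr)\Bigr\}w^2\,dx
+(\gamma-\beta)G. \nonumber
\end{align}
The maximum of $(1-s)(1+\frac{\alpha+1}{2}s)$ on $[0,1]$ equals $\omega_*^{-2}$.
So the weight in braces is at least $1-\omega^2/\omega_*^2>0$.

Let $c_\omega$ be the mountain pass level, that is, the infimum of
$\max_{[0,1]}J_\omega\circ g$ over all $g\in C([0,1],\mathcal H)$ with
$g(0)=0$ and $J_\omega(g(1))<0$.
Since $0\le N_\omega\le\omega^2M$, we have $0<c_\omega<\infty$.

\begin{lemma} \label{GSlevel}
Ground states exist, and each of them satisfies $0<J_\omega(\phi)\le c_\omega$.
\end{lemma}

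\begin{proof}
Closely related statements are in \cite{APP, AP}.
We give a proof by the method of Jeanjean \cite{J}.
The functional $(s,z)\mapsto J_\omega(z^{e^s})$ on $\R\times\mathcal H$
has the same mountain pass level $c_\omega$,
and this level is approached by paths with $s=0$.
The minimax principle \cite[Theorem 2.8]{W} provides a Palais-Smale sequence
$(s_n,z_n)$ at this level with $s_n\to0$.
Then $w_n=(z_n)^{\exp s_n}$ satisfies
\[
J_\omega(w_n)\to c_\omega, \quad J_\omega'(w_n)\to0, \quad P_\omega(w_n)\to0.
\]
By \eqref{JP}, $M(w_n)$ is bounded. The inequality
\begin{equation} \label{bound}
(p+1)J_\omega(w)-\langle J_\omega'(w),w\rangle\ge(p-1)V(w)-2M(w)
\end{equation}
then shows that $w_n$ is bounded in $H^1$.
We have $\liminf G(w_n)>0$, since otherwise \eqref{nehari} would give
$w_n\to0$ along a subsequence.

We now use Lions' lemma \cite[Lemma 1.21]{W} and translations,
or the compact embedding into $L^{p+1}$ in the radial case.
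Along a subsequence, $w_n\to\phi\ne0$ weakly in $H^1$ and almost everywhere.
The functions $\psi_{w_n}$ are bounded in $\dot H^1$ and in $L^\infty$.
Passing to the limit in both equations of \eqref{SP}, we may assume that
$\psi_{w_n}\to\psi_\phi$ almost everywhere, and we get $J_\omega'(\phi)=0$.
Since $P_\omega(\phi)=0$, Fatou's lemma in \eqref{JP} gives
$J_\omega(\phi)\le c_\omega$.

On nonzero critical points, $J_\omega$ is positive by \eqref{JP},
and $G$ is bounded away from zero by \eqref{nehari} and the Sobolev inequality.
The same compactness argument, applied to a minimizing sequence of
nonzero critical points, therefore produces a ground state.
\end{proof}

The monotone functional mentioned in the introduction is
\begin{align}
R_\omega(w)&=2M-2K_\omega-3F_\omega+(\gamma-\beta)G \label{defR} \\
&=\int\Bigl\{1-\omega^2(1-\psi_w)\Bigl(1+\frac{\psi_w}{2}\Bigr)\Bigr\}w^2\,dx
+(\gamma-\beta)G. \nonumber
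\end{align}
By \eqref{JP},
\begin{equation} \label{RJP}
R_\omega\ge\beta J_\omega-P_\omega.
\end{equation}

\begin{lemma} \label{mono}
For $w\in\mathcal H$, the function $\lambda\mapsto R_\omega(w^\lambda)$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $0<\mu_1<\mu_2$ and $\psi_j=\psi_{\mu_jw}$. Then
\[
(-\Delta+q^2\mu_1^2w^2)(\psi_2-\psi_1)=q^2(\mu_2^2-\mu_1^2)(1-\psi_2)w^2\ge0.
\]
Testing with the negative part of $\psi_2-\psi_1$ gives $\psi_2\ge\psi_1$.
The weight in \eqref{defR} is positive and increasing in $\psi_w\in[0,1]$.
The claim follows from \eqref{psiscale}, since $\alpha\ge0$ and $\gamma\ge\beta$.
\end{proof}

Let $\mathcal O_\omega$ be the set of $w\in\mathcal H$ with $J_\omega(w)<c_\omega$
that cannot be joined to $0$ by a path in $\{J_\omega<c_\omega\}$.
It is a union of components of this open set, and so it is open.
By the definition of $c_\omega$, it contains $\{J_\omega<0\}$.

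\begin{lemma} \label{barrier}
For every $w\in\mathcal O_\omega$ there is $\lambda_0\in(0,1)$ such that
$J_\omega(w^{\lambda_0})=c_\omega$ and $R_\omega(w^{\lambda_0})\ge\beta c_\omega$.
\end{lemma}

\begin{proof}
Since $\gamma>\alpha$, \eqref{nehari} shows that for small $\lambda$ and all $\tau\in[0,1]$,
\[
\p_\tau J_\omega(\tau w^\lambda)\ge
2(1-\omega^2)\tau\lambda^\alpha M(w)-(p+1)\tau^p\lambda^\gamma G(w)\ge0.
\]
If $J_\omega(w^\lambda)<c_\omega$ held for all $\lambda\in(0,1]$,
the scaling curve followed by such a segment would join $w$ to $0$
in $\{J_\omega<c_\omega\}$.
Hence there is a largest $\lambda_0\in(0,1)$ with $J_\omega(w^{\lambda_0})=c_\omega$.
At this point $P_\omega(w^{\lambda_0})\le0$, and \eqref{RJP} applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}} \label{sect:main}

The action $S_\omega=E-\omega Q$ is conserved by \eqref{kgm}.
For a solution $\phi$ of \eqref{SP} we have
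$K(U_\phi)=K_\omega(\phi)$, $F(U_\phi)=F_\omega(\phi)$ and
$\omega Q(U_\phi)=2N_\omega(\phi)$. Consequently,
\begin{equation} \label{onwave}
S_\omega(U_\phi)=J_\omega(\phi), \qquad H(U_\phi)=P_\omega(\phi)=0.
\end{equation}
General states are compared with the reduced action through Gauss's law.

\begin{lemma} \label{gauss}
Let $U\in X^1$ and $w=|u|\in\mathcal H$. Then
\begin{equation} \label{Qbound}
\omega Q(U)\le2\sqrt{K(U)K_\omega(w)}+2\sqrt{F(U)F_\omega(w)},
\end{equation}
and $J_\omega(w)\le S_\omega(U)$.
\end{lemma}

\begin{proof}
Since $\dv\bE=q\im(\overline uv)\in L^{6/5}$, we can write
\[
\omega Q=\omega\int(1-\psi_w)\im(\overline uv)\,dx
-\frac{\omega}{q}\int\nabla\psi_w\cdot\bE\,dx.
\]
The Cauchy-Schwarz inequality gives \eqref{Qbound}.
In particular $\omega Q\le K+F+N_\omega(w)$.
Together with the diamagnetic inequality $|\nabla w|\le|\bD u|$,
this gives the second assertion.
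\end{proof}

In the manner of \cite{BC, PS}, we introduce the set
\[
\mathcal B_\omega=\{U\in X^1:\ |u|\in\mathcal O_\omega,\ \
S_\omega(U)<c_\omega,\ \ \alpha\omega Q(U)\le\beta c_\omega\}.
\]
Theorem \ref{thm1} rests on the next proposition, which is proved in
Section \ref{sect:key}.
Part (i) is the analogue of \cite[Proposition 3]{O25}.

\begin{proposition} \label{key}
\textup{(i)} Every $U\in\mathcal B_\omega$ satisfies
\[
\beta c_\omega\le\beta S_\omega(U)-H(U).
\]
\textup{(ii)} If a ground state $\phi$ satisfies \eqref{SC},
then $(U_\phi)^\lambda\in\mathcal B_\omega$ for all $\lambda>1$.
\end{proposition}

\begin{lemma} \label{blowup}
Let $U_0=(u_0,v_0,0,0)\in X^2\cap\mathcal B_\omega$, where $u_0$ and $v_0$
have compact support, and are radial if $\mathcal H$ is the radial space.
Then $T_{\max}(U_0)<\infty$.
\end{lemma}

\begin{proof}
In the radial case, $u(t)$ remains radial by uniqueness and rotation invariance.
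In both cases $t\mapsto|u(t)|$ is a continuous path in $\mathcal H$.
By Lemma \ref{gauss}, $J_\omega(|u(t)|)\le S_\omega(U_0)<c_\omega$,
so the path stays in $\mathcal O_\omega$.
The conservation laws give $U(t)\in\mathcal B_\omega$.
By Proposition \ref{key} (i),
\[
H(U(t))\le-\beta\{c_\omega-S_\omega(U_0)\}<0
\]
on $[0,T_{\max})$, and Proposition \ref{virial} applies.
\end{proof}

\begin{lemma} \label{criterion}
A ground state satisfying \eqref{SC} is strongly unstable.
\end{lemma}

\begin{proof}
Take a radial $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ near $0$.
For $\lambda>1$, put $U_{\lambda,r}=\chi(\cdot/r)(U_\phi)^\lambda$.
As $r\to\infty$, these states converge in $X^2$ to $(U_\phi)^\lambda$,
which belongs to $\mathcal B_\omega$ by Proposition \ref{key} (ii).
The first two conditions defining $\mathcal B_\omega$ are open.
The cutoff does not increase $\omega Q$,
because $\omega\im(\overline uv)\ge0$ for $(U_\phi)^\lambda$.
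Thus $U_{\lambda,r}\in\mathcal B_\omega$ for large $r$,
and $T_{\max}(U_{\lambda,r})<\infty$ by Lemma \ref{blowup}.
Finally, $(U_\phi)^\lambda\to U_\phi$ in $X^2$ as $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The hypotheses imply \eqref{range} and $|\omega|\le\omega_c$.
Since $(1-\psi)(1+\psi/2)\le1$, condition \eqref{SC} holds,
and Lemma \ref{criterion} gives the result.
\end{proof}

\section{Proof of Proposition \ref{key}} \label{sect:key}

Both parts follow from one differential inequality along the scaling.

\begin{lemma} \label{convex}
Let $U\in X^1$ with $|u|\in\mathcal H$.
Suppose that $\ell\in\R$ and $\lambda_0>0$ satisfy
\begin{equation} \label{ell}
\alpha\omega Q(U)\le\beta\ell\le R_\omega(|u|^{\lambda_0}).
\end{equation}
Then the function $y(s)=\ell-S_\omega(U^{e^s})$ satisfies
\[
y''(s)-\beta^2y(s)\ge\frac13e^sF(U) \qquad \text{for } s\ge\log\lambda_0.
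\]
\end{lemma}

\begin{proof}
Fix $\lambda=e^s\ge\lambda_0$, and evaluate all functionals at
$U^\lambda$ or $|u|^\lambda$.
By \eqref{Elambda}, the terms containing $V$ cancel, and
\begin{align*}
y''-\beta^2y&=4(\alpha+1)(K+M)+(\alpha+1)(\alpha+3)F \\
&\quad+(\gamma^2-\beta^2)G-\beta^2(\ell+\omega Q).
\end{align*}
We have $(\alpha+1)(\alpha+3)\ge\frac83(\alpha+1)+\frac13$
and $\gamma+\beta\ge2(\alpha+1)$. Hence
\[
y''-\beta^2y-\frac F3\ge
2(\alpha+1)\Bigl\{2K+\frac43F+2M+(\gamma-\beta)G\Bigr\}-\beta^2(\ell+\omega Q).
\]
It follows from \eqref{Qbound} that
\[
2\omega Q\le2K+2K_\omega+\frac43F+3F_\omega.
\]
So the expression in braces is at least $2\omega Q+R_\omega(|u|^\lambda)$.
By Lemma \ref{mono} and \eqref{ell}, it is at least $2\omega Q+\beta\ell$.
Therefore
\begin{align*}
y''-\beta^2y-\frac F3
&\ge2(\alpha+1)(2\omega Q+\beta\ell)-\beta^2(\ell+\omega Q) \\
&=\alpha(\beta\ell-\alpha\omega Q)\ge0.
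\end{align*}
Since $F(U^\lambda)=e^sF(U)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(i) Let $U\in\mathcal B_\omega$.
Take $\lambda_0$ from Lemma \ref{barrier} for $w=|u|$, and put $s_0=\log\lambda_0<0$.
Then \eqref{ell} holds with $\ell=c_\omega$.
By Lemma \ref{gauss}, the corresponding function $y$ satisfies $y(s_0)\le0<y(0)$.

Set $z=y'-\beta y$.
Since $(e^{-\beta s}y)'=e^{-\beta s}z$, there is $s_1\in(s_0,0)$ with $z(s_1)>0$.
By Lemma \ref{convex},
\[
(e^{\beta s}z)'=e^{\beta s}(y''-\beta^2y)\ge0 \qquad \text{on } [s_1,0].
\]
Hence $0<z(0)=-H(U)-\beta\{c_\omega-S_\omega(U)\}$, as required.

\smallskip\noindent
(ii) From \eqref{JP}, $P_\omega(\phi)=0$ and $\omega Q(U_\phi)=2N_\omega(\phi)$, we get
\begin{align*}
\beta J_\omega(\phi)-\alpha\omega Q(U_\phi)
&=2M-(\alpha+1)(2K_\omega+3F_\omega)+(\gamma-\beta)G \\
&\ge\int\Bigl\{1-\frac{\omega^2}{\omega_c^2}(1-\psi)\Bigl(1+\frac\psi2\Bigr)\Bigr\}
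\phi^2\,dx,
\end{align*}
which is nonnegative by \eqref{SC}.
Also $\beta J_\omega(\phi)\le R_\omega(\phi)=R_\omega(|\phi|)$ by \eqref{RJP}.
Thus Lemma \ref{convex} applies to $U_\phi$ with $\ell=J_\omega(\phi)$ and $\lambda_0=1$.
By \eqref{onwave}, $y(0)=y'(0)=0$, so
\[
y(s)\ge\frac{F(U_\phi)}{3\beta}\int_0^se^\tau\sinh\bigl(\beta(s-\tau)\bigr)\,d\tau
\qquad \text{for } s\ge0.
\]
Here $F(U_\phi)>0$, since $\omega\ne0$ and $\psi\ne0$.
Hence $y(s)>0$ for $s>0$, and $y(s)\to\infty$ as $s\to\infty$.
Lemmas \ref{gauss} and \ref{GSlevel} now give
\[
J_\omega(|\phi|^\lambda)\le S_\omega\bigl((U_\phi)^\lambda\bigr)
<J_\omega(\phi)\le c_\omega \qquad \text{for } \lambda>1,
\]
and $J_\omega(|\phi|^\lambda)<0$ for large $\lambda$.
So the whole curve $\{|\phi|^\lambda:\lambda>1\}$ lies in $\mathcal O_\omega$.
Finally, $\alpha\omega Q((U_\phi)^\lambda)\le\beta J_\omega(\phi)\le\beta c_\omega$.
\end{proof}

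\section{Proofs of Theorems \ref{thm2} and \ref{thm3}} \label{sect:coupling}

For strong coupling we show that $\psi$ is close to $1$ on most of the mass of $\phi$.
We test the equation with $\phi/\psi$.
Division by a Coulomb potential is the device of Benguria and Lieb for bounding
the ionization of atoms \cite{Lieb}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\phi$ be a ground state, and put $b=\frac52\int\phi^2\,dx$.
The identity $P_\omega(\phi)-\frac\alpha2\langle J_\omega'(\phi),\phi\rangle=0$
reads $2V+F_\omega=\frac32(p-1)G$.
With \eqref{nehari}, it gives $\frac{5-p}{2}G\le2M$.
Since $p<7/3$, we obtain $\int|\phi|^{p+1}\,dx\le b$. By interpolation,
\begin{equation} \label{Lr}
\int|\phi|^r\,dx\le b \qquad \text{for } 2\le r\le p+1.
\end{equation}
Because $2\le p\le 3$, this covers $r=p$ and $r=2p-2$.

We have $1-\omega^2(1-\psi)^2\ge\psi$.
Kato's inequality thus gives $-\Delta|\phi|+\psi|\phi|\le|\phi|^p$,
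and integration yields
\begin{equation} \label{L1}
\int\psi|\phi|\,dx\le b.
\end{equation}

Let $h=\phi/\psi$, which decays exponentially together with its gradient.
Define $\xi\ge0$ by $\int(1-\psi)\phi^2h^2\,dx=\xi^2b$.
The second equation of \eqref{SP} implies
\[
\int\nabla\phi\cdot\nabla h\,dx
=\int\psi|\nabla h|^2\,dx+\frac12\int\nabla\psi\cdot\nabla(h^2)\,dx
\ge\frac{q^2}{2}\xi^2b.
\]
The first equation, the Cauchy-Schwarz inequality and \eqref{Lr} imply
\begin{align*}
\int\nabla\phi\cdot\nabla h\,dx&\le\int\frac{|\phi|^{p+1}}{\psi}\,dx \\
&=\int|\phi|^{p+1}\,dx+\int(1-\psi)\,\phi h\,|\phi|^{p-1}\,dx\le(1+\xi)b.
\end{align*}
Thus $q^2\xi^2\le2(1+\xi)$.
This forces $\xi\le5^{-3/2}$, for otherwise $q^2\le2(125+5^{3/2})<17^2$.

Since $(1-\psi)^{2/3}\le1-\frac23\psi$, we have $(1-\psi)(1+\psi/2)\le(1-\psi)^{1/3}$.
By H\"older's inequality and \eqref{L1},
\begin{align*}
\int(1-\psi)\Bigl(1+\frac\psi2\Bigr)\phi^2\,dx
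&\le\Bigl(\int(1-\psi)\phi^2h^2\,dx\Bigr)^{1/3}\Bigl(\int\psi|\phi|\,dx\Bigr)^{2/3} \\
&\le\xi^{2/3}b\le\frac12\int\phi^2\,dx.
\end{align*}
As $\omega_c^2\ge1/2$ for $p\ge2$, condition \eqref{SC} holds,
and Lemma \ref{criterion} applies.
\end{proof}

For weak coupling we place $U_\phi$ in a potential well belonging to
another frequency, as in Shatah \cite{Sh}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By the symmetry $(u,\Phi,A)\mapsto(\overline u,-\Phi,-A)$, we may take $\omega>0$.
For $0\le\nu<1$ and $w\in H^1(\R^3,\R)\setminus\{0\}$, put
\[
J_\nu^0=V+(1-\nu^2)M-G, \quad L=\frac{p-1}{2}G, \quad
\theta_\nu=\frac{2V+2(1-\nu^2)M}{(p+1)G},
\]
and
\begin{equation} \label{defd}
d(\nu)=\inf_{w\ne0}\max_{\tau>0}J_\nu^0(\tau w)
=\inf_{w\ne0}\theta_\nu(w)^{(p+1)/(p-1)}L(w).
\end{equation}
By symmetrization, the infimum may be restricted to radial functions.
By scaling, $d(\nu)=(1-\nu^2)^{\beta/2}d(0)$, and $d(0)>0$ by the Sobolev inequality.
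Thus $d$ is strictly decreasing, and it is strictly convex on $[\omega_c,1)$.

If $L(w)=d(\nu)$, then $\theta_\nu(w)\ge1$, and hence $J_\nu^0(w)\ge L(w)=d(\nu)$.
Moreover, $\nu Q\le K+\nu^2M$ gives $S_\nu(U)\ge J_\nu^0(|u|)$ for every $q$.
It follows that the open set
\[
\mathcal U=\{U\in X^1:\ S_{\omega_c}(U)<d(\omega_c),\ \ L(|u|)<d(\omega_c)\}
\]
is invariant under the flow.
By Proposition \ref{lwp}, data in $\mathcal U\cap X^2$ generate global solutions.
It remains to show that $U_\phi\in\mathcal U$ for small $q$.

Let $q\to0$, and let $\phi$ be any ground state for each $q$.
Hardy's inequality gives
\[
0\le\psi_w\le q^2(-\Delta)^{-1}w^2\le Cq^2\|w\|_{H^1}^2.
\]
So $J_\omega\to J_\omega^0$ uniformly on bounded sets.
Using line segments as paths, we get $\limsup c_\omega\le d(\omega)$.
By Lemma \ref{GSlevel}, \eqref{JP} and \eqref{bound},
$\phi$ stays bounded in $H^1$, and therefore $\|\psi\|_{L^\infty}\to0$.
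By \eqref{nehari}, $G(\phi)$ stays away from zero,
$\theta_\omega(\phi)\to1$, and $J_\omega(\phi)-L(\phi)\to0$.
Comparing \eqref{defd} with $J_\omega(\phi)\le c_\omega$, we conclude that
\[
J_\omega(\phi)\to d(\omega), \qquad L(\phi)\to d(\omega)<d(\omega_c).
\]
Now \eqref{JP} gives $2(1-\omega^2)M(\phi)\to\beta d(\omega)$. Hence
\[
Q(U_\phi)=2\omega M(\phi)+o(1)\to\frac{\beta\omega d(\omega)}{1-\omega^2}=-d'(\omega).
\]
By strict convexity,
\begin{align*}
S_{\omega_c}(U_\phi)&=J_\omega(\phi)+(\omega-\omega_c)Q(U_\phi) \\
&\to d(\omega)+(\omega_c-\omega)d'(\omega)<d(\omega_c).
\end{align*}
Thus $U_\phi\in\mathcal U$ for all small $q$.
\end{proof}

\section{Proof of Proposition \ref{lwp}} \label{sect:cauchy}

Let $\Pi$ be the orthogonal projection onto divergence free vector fields.
With $\Phi=q(-\Delta)^{-1}\im(\overline uv)$, the system becomes
\begin{equation} \label{first}
\begin{aligned}
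\p_tu&=v+iq\Phi u, & \p_tv&=\bD^2u-u+|u|^{p-1}u+iq\Phi v, \\
\p_tA&=A', & \p_tA'&=\Delta A-q\Pi\im(\overline u\,\bD u).
\end{aligned}
\end{equation}
Indeed, the first line implies
\begin{equation} \label{Phit}
\p_t\Phi=q(-\Delta)^{-1}\dv\im(\overline u\,\bD u),
\end{equation}
which gives the gradient part of the third equation of \eqref{kgm}.
The inequalities of Hardy and of Hardy-Littlewood-Sobolev yield
\begin{equation} \label{hls}
\|(-\Delta)^{-1}(fg)\|_{L^\infty}+\|\nabla(-\Delta)^{-1}(fg)\|_{L^3}
\le C\|\nabla f\|_{L^2}\|g\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{lwp}]
The linear part of \eqref{first} generates a $C_0$ group on $X^1$ and on $X^2$.
By \eqref{hls}, $H^2\subset L^\infty$ and $H^1\subset L^3\cap L^6$,
the nonlinear part maps bounded sets of $X^2$ to bounded sets of $X^2$.
On such sets it is Lipschitz for the $X^1$ norm.
Hence, for small $T$, the Duhamel map is a contraction on a ball of
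$L^\infty(0,T;X^2)$ equipped with the complete metric of $L^\infty(0,T;X^1)$.
The Duhamel formula shows that the fixed point is continuous in $X^2$.
This gives a unique maximal solution,
which is unbounded in $X^2$ if $T_{\max}<\infty$.
The conservation laws follow by integrating \eqref{local1} and
$\p_t\im(\overline uv)=\dv\im(\overline u\,\bD u)$.

Suppose that $T_{\max}<\infty$ and that $G$ stays bounded.
Then $K$, $M$, $V$ and $F$ are bounded.
We have $\|\nabla A\|_{L^2}=\|\bB\|_{L^2}$, $\|A'\|_{L^2}\le\|\bE\|_{L^2}$ and
$\|\nabla u\|_{L^2}\le\|\bD u\|_{L^2}+q\|A\|_{L^6}\|u\|_{L^3}$.
Using also the diamagnetic inequality, we see that $U$ is bounded in $X^1$.
The constants below may depend on this bound.
We show that $U$ is bounded in $X^2$, which is a contradiction.

The equations can be written as
\[
\Box u=2iqA\cdot\nabla u+|u|^{p-1}u+f_1, \qquad
\Box A=-q\Pi\im(\overline u\nabla u)+f_2,
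\]
where
\[
f_1=2iq\Phi\p_tu+iq(\p_t\Phi)u+q^2(\Phi^2-|A|^2)u-u, \quad
f_2=-q^2\Pi(|u|^2A).
\]
By \eqref{Phit} and \eqref{hls},
\begin{gather*}
\|\Phi\|_{L^\infty}+\|\nabla_{t,x}\Phi\|_{L^3}\le C, \\
\|\nabla\p_t\Phi\|_{L^3}\le C\|u\|_{L^6}\|\bD u\|_{L^6}\le C\|U\|_{X^2}.
\end{gather*}
H\"older's inequality then gives
$\|f_j\|_{L^2}\le C$ and $\|\nabla f_j\|_{L^2}\le C\|U\|_{X^2}$.

For $I=[t_0,t]\subset[0,T_{\max})$, put
$\|f\|_Z=\|\nabla_{t,x}f(t_0)\|_{L^2}+\|\Box f\|_{L^1(I;L^2)}$.
The energy and Strichartz estimates state that
\[
\|\nabla_{t,x}f\|_{L^\infty(I;L^2)}+\|f\|_{L^5(I;L^{10})}\le C\|f\|_Z.
\]
The null form estimates of Klainerman and Machedon \cite[Section 2]{KM} state that
\begin{align*}
\|\Pi(f\nabla g)\|_{L^2(I\times\R^3)}&\le C\|f\|_Z\|g\|_Z, \\
\|A\cdot\nabla g\|_{L^2(I\times\R^3)}&\le C\|A\|_Z\|g\|_Z
\quad \text{if } \dv A=0.
\end{align*}
Let $z_1(t)=\|(u,A)\|_Z$ and $z_2(t)=\|(\nabla u,\nabla A)\|_Z$.
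These functions are finite and continuous on $[t_0,T_{\max})$,
and $\|U(t)\|_{X^2}\le C(1+z_2(t))$.
Since $p<5$, for every $\varepsilon>0$ we have
$|u|^{p-1}\le\varepsilon|u|^4+C_\varepsilon$.
Applying the above estimates to the equations and to their spatial derivatives,
we obtain
\begin{align*}
z_1&\le C+C|I|^{1/2}z_1^2+C\varepsilon z_1^5+C_\varepsilon|I|, \\
z_2&\le z_2(t_0)+C\bigl(|I|^{1/2}z_1+\varepsilon z_1^4\bigr)z_2+C_\varepsilon|I|(1+z_2),
\end{align*}
with constants independent of $I$.
Choose first $\varepsilon$ and then $T_{\max}-t_0$ small.
By continuity, the first inequality gives $z_1\le2C$ on $[t_0,T_{\max})$.
The second then gives $z_2\le2z_2(t_0)+1$.
So $U$ is bounded in $X^2$, as claimed.
\end{proof}

\end{document}
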